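\documentclass[a4paper,11pt]{article}

\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\begin{document}

\title{Retrolensing by the Janis-Newman-Winicour naked singularity\\ at arbitrary scalar charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study retrolensing by the Janis-Newman-Winicour (JNW) spacetime over the whole range $0<\nu\le1$ of its scalar parameter, without a strong deflection approximation. For $\nu<\frac12$, where there is no photon sphere, we prove that the angle swept by a light ray has exactly one critical point, a nondegenerate maximum, for every position of the source and the observer. This gives an exact formula for the number of images. Retrolensing rings are created in pairs at a sequence of values of $\nu$ which converges to $\frac12$ with the asymptotic ratio $e^{-\sqrt2\pi}$. Below the first of these values the singularity returns light with the cross section $M^2$, independently of the scalar charge. The peak magnification of a small source of angular radius $\beta_S$ scales as $\beta_S^{0}$ below the first threshold, as $\beta_S^{-3/2}$ at each threshold, and as $\beta_S^{-1}$ otherwise. For $\nu\ge\frac12$ we obtain the deflection angle and the coefficient $\bar b$ as explicit convergent series, and find that $\bar a$ jumps from $1$ to $\sqrt2$ at $\nu=\frac12$. In contrast with \cite{Babar}, a small scalar charge makes each retrolensing ring fainter than its Schwarzschild counterpart.
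\end{abstract}

\section{Introduction}\label{intro}

The images of the Event Horizon Telescope \cite{EHT} have turned the bending of light through large angles into a subject of observation. Virbhadra and Ellis \cite{VE2000} described the relativistic images of a Schwarzschild black hole. Bozza \cite{Bozza} showed that near a photon sphere the deflection angle diverges logarithmically and is governed by two coefficients $\bar a$ and $\bar b$, and Tsukamoto \cite{Tsuk} determined the order of the remainder. Holz and Wheeler \cite{HW} observed that a black hole sends part of the light of the Sun back to the Earth. This retrolensing effect was later worked out for Reissner-Nordstr\"om black holes \cite{ET,TG} and naked singularities \cite{TsukRN}.

The simplest naked singularity supported by a scalar field is the solution of Fisher and of Janis, Newman and Winicour \cite{Fisher,JNW}. It depends on the mass $M$ and on a parameter $\nu\in(0,1]$, and it has a photon sphere only for $\nu>\frac12$. In that range Bozza \cite{Bozza} found $\bar a=1$, a value explained in terms of the matter content by Igata \cite{Igata}, and evaluated $\bar b$ numerically and to first order in $1-\nu$. Weak field expansions are given in \cite{Duan} and, to arbitrary order in terms of Bell polynomials, in \cite{PM}. Babar, Atamurotov, Babar and Lim \cite{Babar} studied retrolensing in the same range. They reported a $\nu$-dependent $\bar a$, a non-monotonic $\bar b$, and a brightness which grows with the scalar charge.

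For $\nu<\frac12$ the strong deflection formalism does not apply, and the existing picture of the images is numerical. The authors of Refs.~\cite{VNC,VE2002} found one radial critical curve and either two Einstein rings or none. Sahu et~al.\ \cite{Sahu} described a deflection angle which rises to a maximum and then falls to $-\pi$, and which can still be large close to $\nu=\frac12$. The resulting multiple rings were traced in \cite{Gyulchev}. Zhang \cite{Zhang} observed that the images come in pairs and that the maximum becomes lower as $\nu$ decreases. Virbhadra and Keeton \cite{VK} left open the magnification of the light which bounces off the singularity. To our knowledge, the uniqueness of the maximum has not been proved, and neither its growth law nor the retrolensing magnification in this range has been derived. These are the main results of the present paper. They rest on a monotonicity identity for the deflection integral which also holds at finite distances.

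In Sec.~(\ref{deflection}) we derive the exact lensing coefficients for $\nu\ge\frac12$, prove the uniqueness of the maximum for $\nu<\frac12$, and determine its height. Sec.~(\ref{lens}) applies these results to the brightness and the number of the images. Sec.~(\ref{con}) contains a summary and the limitations of the analysis.

\section{Deflection of light in the JNW spacetime}\label{deflection}

The JNW metric with mass $M>0$ and scalar charge $q$ is
\begin{align}
ds^2=-f^{\nu}dt^2+f^{-\nu}dr^2+r^2f^{1-\nu}(d\theta^2+\sin^2\theta\,d\phi^2),\qquad f=1-\frac{r_g}{r},
\end{align}
where $r_g=2\sqrt{M^2+q^2}$ and $\nu=2M/r_g$. The Schwarzschild metric is the case $\nu=1$. We use geometric optics, and rays which reach $r=r_g$ are regarded as lost. An equatorial ray with impact parameter $b$ obeys
\begin{align}\label{orbit0}
\bigg(\frac{dr}{d\phi}\bigg)^2=r^4f^{2(1-\nu)}\bigg(\frac1{b^2}-\frac1{r^2f^{1-2\nu}}\bigg).
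\end{align}
We put $f=e^{-2\tau}$, so that $\tau=0$ at infinity and $\tau\to\infty$ at $r=r_g$, and define
\begin{align}\label{defs}
s=2\nu,\qquad z=\frac{r_g}{2b},\qquad h=e^{-s\tau}\sinh\tau,\qquad W=\frac1{\cosh\tau-s\sinh\tau}.
\end{align}
Since $dh/d\tau=e^{-s\tau}/W$, Eq.~(\ref{orbit0}) becomes
\begin{align}\label{orbit}
|d\phi|=\frac{e^{-s\tau}\,|d\tau|}{\sqrt{z^2-h^2}}=\frac{W\,|dh|}{\sqrt{z^2-h^2}}.
\end{align}
We regard $W$ as a function of $h$ on the interval, starting at $h=0$, on which $h$ increases with $\tau$. A ray turns where $h=z$. If it comes from infinity and returns there, it sweeps the azimuth
\begin{align}\label{Delta}
\Delta=\alpha+\pi=2\int_0^{\pi/2}W(z\sin\psi)\,d\psi,
\end{align}
where $\alpha$ is the deflection angle.

For $\nu>\frac12$ the function $h$ has a maximum at the photon sphere $\coth\tau=s$. For $\nu=\frac12$ it increases to the limit $\frac12$. In both cases the scattered rays are those with $b>b_c$, where
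\begin{align}\label{bc}
b_c=r_g\,\frac{p_+^{\,p_+}}{p_-^{\,p_-}},\qquad p_\pm=\nu\pm\frac12,
\end{align}
and $0^0=1$. For $\nu<\frac12$ the function $h$ increases without bound. Every ray with $b>0$ then turns before it reaches the singularity, so that no boundary condition is needed there.

\subsection{Exact lensing coefficients for $\nu\ge\frac12$}\label{coeff}

We expand $W=\sum_{n\ge0}W_nh^n$ by Lagrange inversion, a device familiar from post-Minkowskian scattering \cite{KP,BCD}. With $v=e^{2\tau}-1$,
\begin{align}\label{Wn}
W_n=\operatorname*{Res}_{\tau=0}\frac{e^{ns\tau}}{\sinh^{n+1}\tau}
=2^n\operatorname*{Res}_{v=0}\frac{(1+v)^{np_+-1/2}}{v^{n+1}}
=\frac{2^n\,\Gamma(np_++\frac12)}{n!\,\Gamma(np_-+\frac12)}.
\end{align}
To exhibit the growth of these numbers we use Binet's function $\omega$ and a companion $\chi$,
\begin{align}
\omega(x)&=\log\Gamma(x)-(x-\tfrac12)\log x+x-\tfrac12\log2\pi,\\
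\chi(x)&=\log\Gamma(x+\tfrac12)-x\log x+x-\tfrac12\log2\pi=\omega(2x)-\omega(x).
\end{align}
The last equality is the duplication formula. One has $0<\omega(x)<1/(12x)$, and Gauss's integral for the digamma function \cite{DLMF} gives
\begin{align}
\chi'(x)=\int_0^\infty\bigg(\frac1u-\frac1{2\sinh(u/2)}\bigg)e^{-xu}\,du.
\end{align}
The bracket lies between $0$ and $u/24$, because $1<\sinh v/v<e^{v^2/6}$ for $v>0$. Hence $\chi'$ is strictly decreasing, and
\begin{align}\label{chibounds}
0<\chi'(x)<\frac1{24x^2},\qquad -\frac1{24x}<\chi(x)<0,\qquad \chi(0)=-\frac12\log2.
\end{align}
In this notation
\begin{align}
W_nz^n=\frac{e^{-\omega(n)+\chi(np_+)-\chi(np_-)}}{\sqrt{2\pi n}}\bigg(\frac{b_c}b\bigg)^n,\qquad
2\int_0^{\pi/2}\sin^n\psi\,d\psi=\sqrt{\frac{2\pi}n}\,e^{\omega(n)-2\omega(n/2)}.
\end{align}
The series for $W$ therefore converges for $h<r_g/(2b_c)$. It represents $W$ on that whole interval, on which $W$ is real analytic. Integrating term by term in (\ref{Delta}), we obtain for every $b>b_c$
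\begin{align}\label{series}
\alpha(b)=\sum_{n=1}^\infty\frac{d_n}n\bigg(\frac{b_c}b\bigg)^n,\qquad
d_n=\exp\big[\chi(np_+)-\chi(np_-)-2\omega(n/2)\big].
\end{align}
The first two terms are the familiar ones,
\begin{align}\label{weak}
\alpha=\frac{4M}b+\frac\pi4\bigg(16-\frac1{\nu^2}\bigg)\frac{M^2}{b^2}+\dots
\end{align}
Since $e^{-1/3}<d_n<\sqrt2$, the angle $\alpha$ decreases strictly from $\infty$ to $0$ as $b$ runs from $b_c$ to $\infty$.

By (\ref{chibounds}), $d_n=1+O(1/n)$ when $p_->0$, and $d_n=\sqrt2+O(1/n)$ when $p_-=0$. We call the limit $\bar a$ and subtract $\bar a\sum\xi^n/n=-\bar a\log(1-\xi)$, with $\xi=b_c/b$, from (\ref{series}). The remainder differs from its value at $\xi=1$ by at most a constant times $\sum(1-\xi^n)/n^2$. Thus
\begin{align}\label{SDL}
\alpha(b)=-\bar a\log\bigg(\frac b{b_c}-1\bigg)+\bar b+O\big((b-b_c)\log(b-b_c)\big),
\end{align}
with
\begin{align}\label{ab}
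\bar a=\begin{cases}1,&\frac12<\nu\le1,\\ \sqrt2,&\nu=\frac12,\end{cases}
\qquad\qquad \bar b=\sum_{n=1}^\infty\frac{d_n-\bar a}n.
\end{align}
For $\nu>\frac12$ this confirms Bozza's value of $\bar a$. The different coefficients of \cite{Babar} arise from writing the radicand of the deflection integral as a cubic polynomial in $1-r_0/r$, with $r_0$ the turning radius. For $\frac12<\nu<1$ the radicand contains $f^{2-2\nu}$ and is not a polynomial. At $\nu=\frac12$ the deflection was known to be unbounded \cite{VK}, and (\ref{ab}) gives the rate. Another spacetime with a divergence but no photon sphere is studied in \cite{Paul}.

Two properties of $\bar b$ follow. First,
\begin{align}\label{dnu}
\partial_\nu\log d_n=n\big[\chi'(np_+)-\chi'(np_-)\big]<0,
\end{align}
so that $\bar b$ is strictly decreasing on $(\frac12,1]$. Second, $d_n=e^{-\chi(np_-)}+O(1/n)$ uniformly in $\nu$. The exponential equals $\sqrt2+O(\sqrt{np_-})$ for $np_-\le1$ and $1+O(1/(np_-))$ for $np_->1$. Splitting the sum (\ref{ab}) at $n=1/p_-$ gives
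\begin{align}
\bar b=(\sqrt2-1)\log\frac1{2\nu-1}+O(1),\qquad \nu\downarrow\tfrac12.
\end{align}
The coefficients of (\ref{SDL}) for $\nu>\frac12$ therefore do not tend to those of the marginal case.

\subsection{Uniqueness of the maximum for $\nu<\frac12$}\label{unique}

Now let $0<\nu<\frac12$. We take two radii $r_g<r_1\le r_2\le\infty$, with corresponding values $h_1\ge h_2\ge0$. A ray which joins them through a turning point has $z>h_1$ and sweeps the angle
\begin{align}\label{Psi}
\Delta=\Psi_1+\Psi_2,\qquad \Psi_i=\int_{h_i}^z\frac{W(h)\,dh}{\sqrt{z^2-h^2}}.
\end{align}
For $r_1=r_2=\infty$ this is (\ref{Delta}).

We first treat small impact parameters. By (\ref{orbit}),
\begin{align}
z\Psi_i=\int\frac{e^{-s\tau}\,d\tau}{\sqrt{1-h^2/z^2}},
\end{align}
where $\tau$ runs from its value $\tau_i$ at $r_i$ to the turning point. As $z\to\infty$, the part with $h<z/2$ tends to $e^{-s\tau_i}/s$ by dominated convergence. The rest is at most $\frac\pi2z\max_{[z/2,z]}W$. This tends to zero, because $W=O(h^{-1/(1-s)})$ by (\ref{defs}). Since $sr_g=4M$, we find
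\begin{align}\label{smallb}
\Delta=\frac b{2M}\big(f(r_1)^\nu+f(r_2)^\nu\big)\big(1+o(1)\big),\qquad b\to0.
\end{align}
In particular $\Delta\sim b/M$ for a distant source and observer, whatever the scalar charge.

To study the shape of $\Delta$, we set $x=\log h$, $x_i=\log h_i$, $\zeta=\log z$ and $w(x)=W(e^x)$. Then
\begin{align}
\Psi_i(\zeta)=\int_0^{\zeta-x_i}w(\zeta-u)K(u)\,du,\qquad K(u)=\frac1{\sqrt{e^{2u}-1}},
\end{align}
where $K$ is positive and decreasing. The argument below is modelled on Ibragimov's theorem that convolution with a log-concave density preserves unimodality \cite{Ibragimov}. That theorem does not apply directly, because $w$ is log-convex for large negative $x$. It turns out that log-concavity beyond the maximum of $w$ is enough.

With $T=\tanh\tau$, which increases with $x$, the definitions (\ref{defs}) give
\begin{align}\label{lambda}
\lambda(x)\equiv\frac{d\log w}{dx}=\frac{T(s-T)}{(1-sT)^2}.
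\end{align}
Let $x_*$ be the point where $T=s$. Then $\lambda>0$ for $x<x_*$. For $x\ge x_*$ the functions $T(T-s)$ and $(1-sT)^{-2}$ are nonnegative and strictly increasing, so $\lambda$ is nonpositive and strictly decreasing there. Consequently
\begin{align}\label{key}
\lambda(\zeta-u)>\lambda(\zeta)\qquad\text{for all }\zeta\ge x_*\text{ and }u>0.
\end{align}

Differentiation of $\Psi_i$ gives
\begin{align}
\Psi_i'=w(x_i)K(\zeta-x_i)+\int_0^{\zeta-x_i}w'(\zeta-u)K(u)\,du.
\end{align}
We integrate by parts, using $w(\zeta)-w(\zeta-u)$ as the primitive of $w'(\zeta-u)$. The boundary term at $u=0$ vanishes, since $K=O(u^{-1/2})$. The result is
\begin{align}\label{R}
R_i(\zeta)\equiv\frac{\Psi_i'(\zeta)}{w(\zeta)}=K(\zeta-x_i)+\int_0^{\zeta-x_i}\bigg[1-\frac{w(\zeta-u)}{w(\zeta)}\bigg]|K'(u)|\,du.
\end{align}
One more differentiation yields the identity
\begin{align}\label{Rprime}
R_i'(\zeta)=-\frac{w(x_i)}{w(\zeta)}\,|K'(\zeta-x_i)|
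-\int_0^{\zeta-x_i}\frac{w(\zeta-u)}{w(\zeta)}\big[\lambda(\zeta-u)-\lambda(\zeta)\big]|K'(u)|\,du.
\end{align}
The integrands are $O(u^{-1/2})$ at $u=0$ and decay exponentially, locally uniformly in $\zeta$, which justifies these steps. If $r_i=\infty$, the terms outside the integrals are absent.

Put $R=R_1+R_2$, so that $d\Delta/d\zeta=wR$ on $\zeta>x_1$. For $\zeta\le x_*$, Eq.~(\ref{R}) shows that $R>0$, since $w$ increases up to $x_*$. For $\zeta\ge x_*$, Eqs.~(\ref{key}) and (\ref{Rprime}) show that $R'<0$. If $x_1\ge x_*$, then $R\to+\infty$ as $\zeta\downarrow x_1$, so $R$ starts positive in every case. It must also take negative values, since $\Delta$ is positive and tends to zero by (\ref{smallb}). Hence $R$ has exactly one zero, and there $d^2\Delta/d\zeta^2=wR'<0$. We have proved the following.

\begin{quote}
\emph{For every $0<\nu<\frac12$ and all $r_g<r_1\le r_2\le\infty$, the angle (\ref{Psi}) has exactly one critical point as a function of $b$, and this point is a nondegenerate maximum.}
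\end{quote}

We denote the maximum by $\hat\Delta(\nu;r_1,r_2)$. For $r_1=r_2=\infty$ we write $\hat\Delta(\nu)$, and we call its position $b_R$. In the language of scattering theory \cite{FW}, $b_R$ is the unique rainbow. As $b$ increases from $0$ to $\infty$, the angle $\Delta$ rises strictly from $0$ to $\hat\Delta(\nu)$ and then falls strictly to $\pi$.

\subsection{Height of the maximum}\label{height}

Let $\epsilon=1-2\nu$ and $y=\sqrt f$, and let $y_0\in(0,1)$ be the value of $y$ at the turning point. Since $2h=y^{-\epsilon}(1-y^2)$, the swept angle at infinite distance is
\begin{align}\label{Py}
\Delta=4\int_{y_0}^1\frac{dy}{\sqrt P},\qquad P=(1-y_0^2)^2\bigg(\frac y{y_0}\bigg)^{2\epsilon}-(1-y^2)^2.
\end{align}
At fixed $y_0$ this is strictly decreasing in $\epsilon$, so $\hat\Delta(\nu)$ is strictly increasing. It is also continuous, by the nondegeneracy of the maximum and the implicit function theorem. From (\ref{Delta}) and $\max W=(1-s^2)^{-1/2}$ we have
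\begin{align}\label{upper}
\pi<\hat\Delta(\nu)<\frac\pi{\sqrt{1-4\nu^2}}.
\end{align}
For a better lower bound, let $\epsilon\le\frac12$ and choose $y_0^2=\epsilon/2$. Concavity gives $(y/y_0)^{2\epsilon}\le1+2\epsilon(y-y_0)/y_0$, and hence $P\le2(y-y_0)(y+3y_0)$. Therefore
\begin{align}\label{lower}
\hat\Delta(\nu)\ge2\sqrt2\,\operatorname{arcosh}\frac{1+\sqrt{2/\epsilon}}2.
\end{align}
Thus $\hat\Delta$ maps $(0,\frac12)$ bijectively onto $(\pi,\infty)$, and there are unique thresholds $\nu_2<\nu_3<\dots$ with
\begin{align}\label{thresholds}
\hat\Delta(\nu_j)=j\pi.
\end{align}
At $\epsilon=\frac1{36}$ the argument in (\ref{lower}) exceeds $4.74$, while $\cosh(\pi/\sqrt2)<4.67$. Together with (\ref{upper}) this gives
\begin{align}\label{nu2}
\frac{\sqrt3}4<\nu_2<\frac{35}{72}.
\end{align}

We next find the behaviour of $\hat\Delta$ as $\nu\uparrow\frac12$. At $\epsilon=0$ the radicand is $P_0=(y^2-y_0^2)(2-y^2-y_0^2)$. We write $(2-y^2-y_0^2)^{-1/2}$ as $2^{-1/2}$ plus a term of order $y^2$. As $y_0\to0$, the corresponding angle is then
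\begin{align}\label{Delta0}
\Delta_0&=2\sqrt2\log\frac2{y_0}+4\int_0^1\bigg(\frac1{\sqrt{2-y^2}}-\frac1{\sqrt2}\bigg)\frac{dy}y+o(1)\nonumber\\
&=\sqrt2\log\frac{C_0}{y_0^2}+o(1),\qquad C_0=32(3-2\sqrt2).
\end{align}
Here $b_c/b=1-y_0^2$, so that the series (\ref{ab}) has the closed form $\bar b=\sqrt2\log C_0-\pi$ at $\nu=\frac12$.

Now let $y_0\to0$ with $\kappa=\epsilon/y_0^2$ in a compact subset of $(0,\infty)$, and put $y=y_0Y$. At fixed $Y$ and $\kappa$,
\begin{align}
\frac{P_0}{y_0^2}\to2(Y^2-1),\qquad \frac P{y_0^2}\to2(Y^2-1+\kappa\log Y).
\end{align}
For small $y_0$ we have $P_0/y_0^2\ge(Y^2-1)/2$ and $0\le(P-P_0)/y_0^2\le4\kappa\log Y$ on the whole range $1<Y<1/y_0$. The integrand of $\Delta-\Delta_0$ in the variable $Y$ is thus bounded by a constant times $(Y^2-1)^{-3/2}\log Y$, which is integrable on $(1,\infty)$. Dominated convergence gives, locally uniformly in $\kappa$,
\begin{align}\label{cross}
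\Delta=\sqrt2\bigg[\log\frac{C_0}\epsilon+G(\kappa)\bigg]+o(1),
\end{align}
where
\begin{align}\label{G}
G(\kappa)=\log\kappa+2\int_1^\infty\bigg(\frac1{\sqrt{Y^2-1+\kappa\log Y}}-\frac1{\sqrt{Y^2-1}}\bigg)dY.
\end{align}
The inequalities $\frac12(1-Y^{-2})<\log Y<Y-1$ lead to elementary integrals, and give
\begin{align}\label{Gbounds}
\log\frac{4\kappa}{(2+\kappa)^2}<G(\kappa)<\log\frac{2\kappa}{2+\kappa}.
\end{align}
In particular $G\to-\infty$ as $\kappa\to0$. The same holds as $\kappa\to\infty$. To see this, fix $A>1$. The integral of the first term of (\ref{G}) over $(1,A)$ is $O(\kappa^{-1/2})$. For $Y>A$ we bound this term by replacing $\log Y$ with $\log A$, and obtain
\begin{align}
G(\kappa)\le\log\kappa-\log(\kappa\log A-1)+O(\kappa^{-1/2}).
\end{align}
Hence $\limsup_{\kappa\to\infty}G\le-\log\log A$, where $A$ is arbitrary.

The continuous function $G$ therefore attains its maximum $G_*$ at some $\kappa_*$, and $|G_*|<\log2$ by (\ref{Gbounds}). Choose $\kappa_1<\kappa_*<\kappa_2$ with $G(\kappa_1),G(\kappa_2)<G_*$. For small $\epsilon$, the angle $\Delta$ is larger at $\kappa_*$ than at $\kappa_1$ and $\kappa_2$. By Sec.~(\ref{unique}) its global maximum lies in $[\kappa_1,\kappa_2]$, where (\ref{cross}) is uniform. With $C=C_0e^{G_*}$, which satisfies $C_0/2<C<2C_0$, we conclude that
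\begin{align}\label{law}
\hat\Delta(\nu)=\sqrt2\log\frac C{1-2\nu}+o(1),\qquad
1-2\nu_j=Ce^{-j\pi/\sqrt2}\big(1+o(1)\big),
\end{align}
as $\nu\uparrow\frac12$ and $j\to\infty$, respectively.

\section{Lens system and magnification}\label{lens}

Let $\beta\in[0,\pi]$ be the angle, at the lens $L$, between the directions of the observer $O$ and the source $S$. Retrolensing corresponds to $\beta\simeq0$ and ordinary lensing to $\beta\simeq\pi$. A ray between the radii of $O$ and $S$ can join the two points precisely when the angle which it sweeps belongs to the set
\begin{align}\label{lenseq}
\{2\pi j+\beta:\ j\ge0\}\cup\{2\pi j-\beta:\ j\ge1\}.
\end{align}
This is Perlick's exact lens equation \cite{Perlick}. For large distances $D_{OL}$ and $D_{LS}$ it reduces to the Ohanian equation \cite{Ohanian} used in \cite{TG,Babar}.

\subsection{Peak of the light curve}\label{peak}

We consider a uniformly bright source at perfect alignment, with angular radius $\beta_S=R_S/D_{LS}$ as seen from the lens. We take the limit of large distances first, and then let $\beta_S\to0$. A ray traced back from the observer hits the source if $\Delta(b)$ is within $\beta_S$ of a multiple of $2\pi$. Let $\mathcal A$ be the area which these rays cover in the plane of impact vectors. The images fill the solid angle $\mathcal A/D_{OL}^2$, and the source, at the distance $D_{OS}$, fills $\pi R_S^2/D_{OS}^2$. Conservation of surface brightness gives the magnification
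\begin{align}\label{mu}
\mu_{\rm tot}=\frac{D_{OS}^2}{D_{OL}^2D_{LS}^2}\,\sigma,\qquad \sigma=\frac{\mathcal A}{\pi\beta_S^2}.
\end{align}
A simple root of $\Delta(b)=2\pi j$ with $j\ge1$ gives a ring, the backward glory of \cite{FW}. Its width in $b$ is $2\beta_S/|\alpha'(b)|$ to leading order, and it contributes
\begin{align}\label{ring}
\sigma_{\rm ring}\sim\frac{4F}{\beta_S},\qquad F=\frac b{|\alpha'(b)|}.
\end{align}

For $\nu<\frac12$, Secs.~(\ref{unique}) and (\ref{height}) list all the contributions. The level $\Delta=0$ gives a central disk, whose radius is $M\beta_S(1+o(1))$ by (\ref{smallb}). The level $2\pi j$ has no root for $\nu<\nu_{2j}$ and two simple roots for $\nu>\nu_{2j}$. For $\nu=\nu_{2j}$ it has a double root at $b_R$. Since $\alpha''(b_R)\ne0$, this root gives a ring of width $2\sqrt{2\beta_S/|\alpha''(b_R)|}$ to leading order. Hence, as $\beta_S\to0$,
\begin{align}\label{three}
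\sigma\sim\begin{cases}
M^2,&0<\nu<\nu_2,\\[4pt]
4b_R\sqrt{2/|\alpha''(b_R)|}\;\beta_S^{-3/2},&\nu=\nu_{2j},\\[4pt]
4\beta_S^{-1}\sum F,&\nu_{2j}<\nu<\nu_{2j+2},
\end{cases}
\end{align}
where the sum runs over the $2j$ rings. The first line answers the question of \cite{VK}: the bounced light is as bright as the light returned by a perfectly reflecting sphere of radius $2M$. By (\ref{nu2}), it is the only contribution whenever $q^2\ge13M^2/3$.

For $\nu\ge\frac12$, Eq.~(\ref{series}) gives exactly one ring for each $j\ge1$, at $\alpha=(2j-1)\pi$. Its strength is
\begin{align}\label{Fj}
F_j=\frac{b^2}{S_1},\qquad S_1=\sum_{n\ge1}d_n\xi^n,\qquad \xi=\frac{b_c}b.
\end{align}
The bounds $e^{-1/3}<d_n<\sqrt2$ show that $b/|\alpha'|=O(e^{-\alpha/\sqrt2})$ for $\alpha\to\infty$, so the contributions (\ref{ring}) can be summed. Table~(\ref{table}) collects the cases. For the Sun and a lens at $0.01$\,pc one has $\beta_S\simeq2.3\times10^{-6}$. Apart from coefficients which do not depend on $\beta_S$, the central disk is then about $4\times10^5$ times fainter than a black hole ring, and a threshold ring is about $7\times10^2$ times brighter.

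\begin{table}[t]
\centering
\caption{Retrolensing of a small, distant and perfectly aligned source. The thresholds are defined in (\ref{thresholds}), and $j\ge1$.}\label{table}
\begin{tabular}{lcccc}
\hline\hline
Range of $\nu$ & $\bar a$ & Number of rings & Central disk & Scaling of $\mu_{\rm tot}$\\
\hline
$\frac12<\nu\le1$ & $1$ & $\infty$ & no & $\beta_S^{-1}$\\[2pt]
$\nu=\frac12$ & $\sqrt2$ & $\infty$ & no & $\beta_S^{-1}$\\[2pt]
$\nu_{2j}<\nu<\nu_{2j+2}$ & none & $2j$ & yes & $\beta_S^{-1}$\\[2pt]
$\nu=\nu_{2j}$ & none & $2j-1$ & yes & $\beta_S^{-3/2}$\\[2pt]
$0<\nu<\nu_2$ & none & $0$ & yes & $\beta_S^{0}$\\
\hline\hline
\end{tabular}
\end{table}

The exact series also decides whether a small scalar charge brightens the rings. Let $\delta$ denote $-\partial_\nu$ at $\nu=1$, taken at fixed $M$. Since $1-\nu=q^2/(2M^2)+O(q^4)$, this is the direction of increasing charge. From (\ref{bc}),
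\begin{align}
\delta\log b_c=-\ell,\qquad \ell=\log3-1.
\end{align}
Let $\eta_n=\delta\log d_n$. Equations (\ref{chibounds}) and (\ref{dnu}) give $0<\eta_n<1/(6n)$, and (\ref{weak}) gives
\begin{align}
d_1=\frac4{3\sqrt3},\qquad d_2=\frac{5\pi}{18},\qquad \eta_1=\ell,\qquad \eta_2=2\ell-\frac2{15}.
\end{align}
At $\nu=1$ we also have $1-1/(3n)<d_n<1$. The lower bound follows from $\log d_n>-2\omega(n/2)$, and the upper bound from $\log d_n=\chi(3n/2)-\omega(n)-\omega(n/2)$.

Define $U=\sum\eta_nd_n\xi^n/n$ and $S_2=\sum nd_n\xi^n$. Holding $\alpha=(2j-1)\pi$ fixed in (\ref{series}) requires $\delta\log\xi=-U/S_1$. Therefore $\delta\log b=-\ell+U/S_1$ and $\delta S_1\ge U-US_2/S_1$, so that
\begin{align}\label{deltaF}
\delta\log F_j\le-2\ell+U\bigg(\frac1{S_1}+\frac{S_2}{S_1^2}\bigg).
\end{align}
The bounds above give
\begin{align}
\frac U\xi<d_1\eta_1+\frac{d_2\eta_2}2+\frac16\bigg(\frac{\pi^2}6-\frac54\bigg)<0.17.
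\end{align}
Put $X=\xi/(1-\xi)$. From $\pi\le\alpha<\log(1+X)$ we get $X>22$. It follows that $S_1>X-\frac13\log(1+X)>0.952X$, while $\xi S_2<X^2$. Hence
\begin{align}
\frac\xi{S_1}+\frac{\xi S_2}{S_1^2}<\frac1{23\times0.952}+\frac1{0.952^2}<1.15.
\end{align}
Since $0.17\times1.15<0.196$ and $2\ell>0.197$, Eq.~(\ref{deltaF}) yields $\delta\log F_j<0$ for every $j\ge1$.

\begin{quote}
\emph{Each retrolensing ring of a JNW singularity with sufficiently small nonzero scalar charge is strictly fainter than the corresponding ring of a Schwarzschild black hole of the same mass.}
\end{quote}

The brightening reported in \cite{Babar} thus has the wrong sign near $\nu=1$. An enhancement which grows without bound for small sources occurs instead at the thresholds $\nu_{2j}$, outside the range considered there.

\subsection{Number of images at finite distance}\label{images}

We return to $0<\nu<\frac12$ and place a static observer and a static point source at arbitrary finite radii. Let $r_1$ be the smaller radius and $r_2$ the larger. Light paths are reversible, so we may launch all rays from $r_1$. We label them by their angle $\Theta\in(0,\pi)$ with the outward radial direction, for which $\sin\Theta=h_1/z$.

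Suppose first that $r_1<r_2$. Every ray crosses $r_2$ exactly once, because $h$ is monotonic. For $\Theta\le\pi/2$ the ray moves outward and sweeps the angle
\begin{align}
\Psi_2-\Psi_1=\int_{h_2}^{h_1}\frac{W(h)\,dh}{\sqrt{z^2-h^2}}.
\end{align}
This starts from zero and has a positive derivative with respect to $\Theta$. For $\Theta>\pi/2$ the ray sweeps $\Psi_2+\Psi_1$. The two branches join at $\Theta=\pi/2$ with the slope $W(h_1)>0$, since there $\Psi_1\sim W(h_1)|\Theta-\pi/2|$ and $\Psi_2$ is smooth and even in $\Theta-\pi/2$. If $r_1=r_2$, only the second branch occurs, and it starts from zero.

In both cases, Sec.~(\ref{unique}) shows that the swept angle rises strictly from $0$ to $\hat\Delta=\hat\Delta(\nu;r_1,r_2)$ and then falls strictly to $0$. Each value in $(0,\hat\Delta)$ is taken exactly twice. Counting the members of (\ref{lenseq}) below $\hat\Delta$ gives the following result.

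\begin{quote}
\emph{Let $0<\nu<\frac12$ and $0<\beta<\pi$. If $\hat\Delta$ is not in the set (\ref{lenseq}), the number of images is exactly}
\begin{align}\label{count}
N=2\bigg(1+\bigg\lfloor\frac{\hat\Delta-\beta}{2\pi}\bigg\rfloor+\bigg\lfloor\frac{\hat\Delta+\beta}{2\pi}\bigg\rfloor\bigg).
\end{align}
\emph{If $\hat\Delta$ is in that set, one of the pairs counted in (\ref{count}) merges into a single image on the unique radial critical curve.}
\end{quote}

On the axis, each $j\ge1$ with $j\pi<\hat\Delta$ gives two rings. These are Einstein rings for odd $j$ and retrolensing rings for even $j$. At fixed $z$ the angles $\Psi_i$ increase strictly with $r_i$ and converge to their values at infinity. Hence $\hat\Delta(\nu;r_1,r_2)$ is smaller than $\hat\Delta(\nu)$ and tends to it as $r_1\to\infty$. For $j\ge2$, the pair of order $j$ is therefore absent at all finite distances if $\nu\le\nu_j$, and present at all sufficiently large distances if $\nu>\nu_j$.

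The single radial critical curve found numerically in \cite{VE2002} is thus a property of every configuration with $0<\nu<\frac12$. The bound of two Einstein rings found there holds at all distances precisely when $\nu\le\nu_3$. For larger $\nu$, the number of rings seen from far away grows without bound according to (\ref{law}).

\section{Conclusion}\label{con}

We have described retrolensing by the JNW spacetime for every value of the scalar charge. When a photon sphere is present, the deflection angle is the explicit series (\ref{series}). It gives $\bar a=1$ and a strictly monotonic $\bar b$, and it shows that a small scalar charge dims the rings. In the marginal case the coefficients are $\bar a=\sqrt2$ and $\bar b=\sqrt2\log[32(3-2\sqrt2)]-\pi$. Without a photon sphere, the identity (\ref{Rprime}) forces the swept angle to have a single maximum at all distances. The number of images then follows from (\ref{count}). Retrolensing rings appear in pairs at the thresholds $\nu_{2j}$, whose distances from $\frac12$ decrease with the asymptotic ratio $e^{-\sqrt2\pi}$, and the peak brightness obeys the three laws (\ref{three}).

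The thresholds and the constant $C$ are characterised exactly and bounded, but we have not found them in closed form. The dimming of the rings is proved only near $\nu=1$, and the magnifications refer to a distant source and observer. All results belong to geometric optics. Diffraction will limit the threshold enhancement for very small sources, and the rays of the central disk pass close to the singularity, so a wave treatment of these two effects is the natural next step.

\end{document}
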